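\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}

\title{Quasipolynomial bounds for polynomial progressions in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be an absolutely irreducible integer form of degree at least $2$, and let $k\ge 3$. There is $c>0$ such that if $A\subseteq\{1,\ldots,N\}$ has no $k$-term arithmetic progression whose common difference is a nonzero value of $F$, then
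\[|A|\ll N\exp(-(\log N)^c).\]
The same bound holds in the Bergelson--Leibman theorem for families of polynomials of equal degree with irreducible fibres and nonsingular local zeros. This includes a generic family of $r$ polynomials of any odd degree in $r+2$ variables vanishing at the origin. In particular, every set with divergent reciprocal sum contains these patterns. The proof transfers the recent quasipolynomial bound in Szemer\'edi's theorem, using a weight which cancels the singular series in place of the $W$-trick.
\end{abstract}

\maketitle

\section{Introduction}

Write $[N]=\{1,\ldots,N\}$, and let $r_k(N)$ be the maximum size of a subset of $[N]$ without a $k$-term arithmetic progression. Szemer\'edi \cite{Sze} proved that $r_k(N)=o(N)$, and Gowers \cite{Gow} saved a power of $\log\log N$. Stronger savings were obtained by Kelley and Meka \cite{KM} for $k=3$, by Green and Tao \cite{GT17} for $k=4$, and by Leng, Sah, and Sawhney for $k=5$ \cite{LSS5} and then for all $k$ \cite{LSSk}. A recent preprint of OpenAI \cite[Theorem~1.1]{OAI} reaches the shape of Behrend's lower bound \cite{Beh}.

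\begin{theorem}[\cite{OAI}]\label{thm:linear}
For every $k\ge3$ there is $c>0$ such that $r_k(N)\ll N\exp(-(\log N)^c)$.
\end{theorem}

Much less is known about the polynomial Szemer\'edi theorem of Bergelson and Leibman \cite{BL}. Polynomials of distinct degrees were treated by Peluse and Prendiville \cite{PP}, Peluse \cite{Pel}, and Shao and Wang \cite{SW}. Patterns which contain an arithmetic progression are harder. Progressions with polynomial common difference were treated by Prendiville \cite{Pre}, by Peluse, Sah, and Sawhney \cite{PSS}, and by Altman and Sawhney \cite{AS}; see also \cite{BGS,KMTT}. The savings in \cite{Pre,PSS,AS} are smaller than any power of $\log N$.

We prove bounds of the strength of Theorem~\ref{thm:linear} for polynomial patterns in several variables. Our first result concerns a single form.

\begin{theorem}\label{thm:form}
Let $k\ge3$, and let $F\in\Z[y_1,\ldots,y_m]$ be a form of degree $d\ge2$ which is irreducible over $\C$. There is $c>0$ such that if $A\subseteq[N]$ contains no progression
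\[x,\ x+F(y),\ \ldots,\ x+(k-1)F(y)\]
with $y\in\Z^m$ and $F(y)\ne0$, then $|A|\ll N\exp(-(\log N)^c)$.
\end{theorem}

For example, the common difference may be required to be a sum of three $d$th powers. For even $d$ there are only $O(N^{3/d})$ such numbers in $[N]$.

Now let $P=(P_1,\ldots,P_r)$ be integer polynomials in $m$ variables, each of degree $d\ge2$, and let $F=(F_1,\ldots,F_r)$ be their leading forms. A point is \emph{nonsingular} for $P$ (or for $F$) if the Jacobian matrix has rank $r$ there.

\begin{definition}
The map $P$ has \emph{irreducible fibres} if, for every $b\in\C^r$, the set $\{y\in\C^m:P(y)=b\}$ is irreducible and contains a nonsingular point of $P$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $k\ge3$. Suppose that $P$ has irreducible fibres, that $F$ has a nonsingular zero in $\R^m$, and that $P$ has a nonsingular zero in $\Z_p^m$ for every prime $p$. There is $c>0$ such that the following holds. If $A\subseteq[N]$ and there are no $x\in\Z$ and $y\in\Z^m$ for which
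\begin{equation}\label{eq:pattern}
x+n_1P_1(y)+\cdots+n_rP_r(y),\qquad 0\le n_1,\ldots,n_r<k,
\end{equation}
are distinct elements of $A$, then $|A|\ll N\exp(-(\log N)^c)$.
\end{theorem}

If $d$ is odd and $m\ge r+2$, the hypotheses hold for a Zariski-generic $P$ with $P(0)=0$. They also hold for $y_1^d-2y_2^d+y_1$ when $d\ge3$; see Lemma~\ref{lem:examples}. Thus the number of variables need not grow with the degree.

By Behrend's construction, both theorems are sharp apart from the value of $c$. Summing over dyadic intervals shows that every set of positive integers with divergent reciprocal sum contains all of these patterns.

\begin{remark}
We use Theorem~\ref{thm:linear} as a black box, and we do not improve the bounds for $r_k(N)$. We also fall short of the full Bergelson--Leibman theorem. A nonlinear polynomial in one variable never has irreducible fibres, so progressions with square common difference are not covered.
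\end{remark}

The main step is a transference statement, whose proof does not use Theorem~\ref{thm:linear}. Put $\mathcal K=\{0,\ldots,k-1\}^r$. For a tuple $f=(f_n)_{n\in\mathcal K}$ of functions supported on $[N]$ and for $h\in\Z^r$, define
\[\Lambda_f(h)=\frac1N\sum_{x\in\Z}\prod_{n\in\mathcal K}f_n(x+n\cdot h).\]
We write $\Lambda_A$ when every $f_n$ equals $1_A$.

\begin{proposition}\label{prop:transfer}
Suppose that $P$ has irreducible fibres. Fix a nonsingular point $y_\infty\in\R^m$ of $F$ and, for each prime $p$, a nonsingular point $y_p\in\Z_p^m$ of $P$. There exist
\begin{itemize}
\item a positive integer $W$ and $h_0\in\Z^r$ with $h_0-P(y_p)\in W\Z_p^r$ for all $p$, and
\item a smooth compactly supported $\rho\colon\R^r\to[0,\infty)$ with $\rho(F(y_\infty))>0$,
\end{itemize}
such that the following holds for a sufficiently large constant $C$.

Let $D\ge C$, let $Y\ge\exp(D^C)$ be an integer, put $H=Y^d$, and let $N\asymp H$. There is $\nu\colon\Z^m\to\R$, supported on $|y|\ll Y$ and bounded by $Y^{1/2}$, such that
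\[\bigg|\frac1{Y^m}\sum_y\nu(y)\Lambda_f(P(y))-\frac{W^r}{H^r}\sum_{h\equiv h_0\ (W)}\rho(h/H)\Lambda_f(h)\bigg|\le e^{-D}\]
for all $1$-bounded $f_n$ supported on $[N]$.
\end{proposition}

\subsection{Proof outline}
Frantzikinakis \cite{Fra} showed that, congruence obstructions aside, polynomial differences and unrestricted differences are distributed in the same way on nilmanifolds. Peluse, Sah, and Sawhney \cite{PSS} and Altman and Sawhney \cite{AS} made such comparisons quantitative. We follow their general plan: reduce to nilsequences by an inverse theorem, and then apply equidistribution theory.

Those works remove the congruence obstructions by the $W$-trick. To reach accuracy $e^{-D}$ in this way, one needs a modulus divisible by all primes up to a bound exponential in $D$. The modulus is then doubly exponential in $D$, and the strength of Theorem~\ref{thm:linear} is lost.

In Proposition~\ref{prop:transfer} the modulus $W$ is a constant. For each large prime $p$ we instead reweight $y\bmod p$ so that $P(y)$ becomes exactly uniform in $\Z_p^r$. Irreducibility of the fibres makes this possible. (For $P(y)=y^2$, about half of the fibres modulo $p$ are empty.) We expand the product of these weights as a sum over squarefree moduli and truncate at $Q=\exp(D^{O(1)})$.

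The local weights fluctuate by as much as $p^{-1/2}$, so this expansion need not converge in $L^2$. We show that its tail is nevertheless Gowers uniform along random lines. Hence a nilsequence interacts only with moduli that are quasipolynomial in its own complexity. This lets us apply Leng's equidistribution theorem \cite{Len} and lower the step of the nilsequence. After boundedly many rounds only a residue class remains, and on a residue class the two averages agree by construction.

For Theorem~\ref{thm:form}, the small primes may still give real obstructions, as the prime $2$ does for sums of three squares. We avoid them by finding a progression in boundedly many dilates of $A$ at once.

\subsection*{Notation}
Implied constants, and the large constant $C$, may depend on $P$, $k$, the points $y_\infty$ and $y_p$, the degrees of the nilsequences involved, and the constants in $N\asymp H$. We write $|\cdot|$ for the maximum norm. Periodic functions are averaged over a period. Put $\Delta_ha(t)=a(t)\overline{a(t+h)}$. For $a$ supported on $[T]$ we set
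\[\|a\|_\ell^\ell=\frac1T\sum_t|a(t)|^\ell,\qquad
\|a\|_{U^s[T]}^{2^s}=\frac1{T^{s+1}}\sum_{t,h_1,\ldots,h_s}\Delta_{h_1}\cdots\Delta_{h_s}a(t).\]
A nilsequence has \emph{size} $D$ if its dimension is at most $D$ and its complexity and Lipschitz norm are at most $e^D$.

\subsection{Organization of the paper}
Section~\ref{sec:nil} constructs the weight and proves the comparison for nilsequences. Section~\ref{sec:transfer} deduces Proposition~\ref{prop:transfer}, and Section~\ref{sec:main} deduces the two theorems. Appendix~\ref{app:quoted} states the analytic results that we quote. Appendix~\ref{app:deferred} proves four auxiliary lemmas.

\section{Comparing polynomial and linear averages of a nilsequence}\label{sec:nil}

In this section and the next we assume the hypotheses of Proposition~\ref{prop:transfer}. Since $F$ has a nonsingular point, $F_1,\ldots,F_r$ are algebraically independent.

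\subsection{Construction of the weight}
Choose a smooth $\omega\ge0$ with $\omega(y_\infty)>0$, supported in a small neighbourhood of $y_\infty$ on which $F$ is a submersion. The image of $\omega(y)\,dy$ under $F$ has a smooth compactly supported density $\rho$, and $\rho(F(y_\infty))>0$.

For a prime $p$, let $E_p\subseteq\F_p^m$ be the set on which the Jacobian of $P$ has rank less than $r$. For $b\in\F_p^r$ put
\[n_p(b)=p^{r-m}\,\#\{y\in\F_p^m\setminus E_p:P(y)=b\}.\]
The following consequence of the Lang--Weil estimate is proved in Appendix~\ref{app:deferred}.

\begin{lemma}\label{lem:LW}
For all sufficiently large $p$ we have $|E_p|\ll p^{m-1}$, and $n_p(b)=1+O(p^{-1/2})$ uniformly in $b$.
\end{lemma}

Fix a large constant $p_0$. For $p>p_0$ define
\[w_p(y)=\frac{1_{y\notin E_p}}{n_p(P(y))},\qquad u_p=w_p-1.\]
The image under $P$ of the weight $w_p$ is uniform on $\F_p^r$. By Hensel's lemma it is therefore uniform modulo every power of $p$:
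\begin{equation}\label{eq:large}
\E_y\,w_p(y)\varphi(P(y))=\E_h\,\varphi(h)
\end{equation}
whenever the period of $\varphi$ is a power of $p$. We also have
\begin{equation}\label{eq:up}
\E\,u_p=0,\qquad |u_p|\le1,\qquad |u_p|\le O(p^{-1/2})+1_{E_p}.
\end{equation}

For $p\le p_0$, complete $P$ to a system of local coordinates at $y_p$. By the $p$-adic inverse function theorem, $P$ maps the uniform measure on some compact open neighbourhood of $y_p$ to the uniform measure on a ball $P(y_p)+p^{e_p}\Z_p^r$. Let $W=\prod_{p\le p_0}p^{e_p}$, and choose $h_0\in\Z^r$ in all of these balls. Let $\omega_0$ be the product of the normalized indicators of the neighbourhoods. It is bounded, and has a period $W_1=O(1)$ with no prime factor above $p_0$. Moreover
\begin{equation}\label{eq:small}
\E_y\,\omega_0(y)\varphi(P(y))=\E_{h\equiv h_0\ (W)}\,\varphi(h)
\end{equation}
whenever the period of $\varphi$ has no prime factor above $p_0$.

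If $q$ is squarefree with all prime factors above $p_0$, put $u_q=\prod_{p\mid q}u_p$; in particular $u_1=1$. For all other $q$ put $u_q=0$. Given $Q\ge 3$, define
\[\nu(y)=\omega(y/Y)\,\omega_0(y)\sum_{q\le Q}u_q(y),\]
so that $|\nu|\ll Q$. For $\psi\colon\Z^r\to\C$ define
\[\sigma(\psi)=\frac1{Y^m}\sum_y\nu(y)\psi(P(y)),\qquad
\tau(\psi)=\frac{W^r}{H^r}\sum_{h\equiv h_0\ (W)}\rho(h/H)\psi(h).\]
Both functionals depend only on the values $\psi(h)$ with $|h|\ll H$. We work under the assumption
\begin{equation}\label{eq:range}
D\ge C,\qquad D^C\le\log Q\le e^D,\qquad Y\ge Q^C.
\end{equation}
We will replace $D$ by $D^{O(1)}$ a bounded number of times. If $C$ is large enough at the outset, then \eqref{eq:range} continues to hold with a constant as large as we need.

\begin{proposition}\label{prop:nil}
Fix $s\ge1$ and assume \eqref{eq:range}. If $\psi$ is a nilsequence on $\Z^r$ of degree $s$ and size $D$, then $|\sigma(\psi)-\tau(\psi)|\le e^{-D}$.
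\end{proposition}

We first treat the case of a residue class.

\begin{lemma}\label{lem:base}
Assume \eqref{eq:range}. Let $\psi(h)=\chi(h/H)1_{h\equiv a\ (q)}$, where $q\le Q$ and $\chi$ has Lipschitz norm at most $Q$. Then $|\sigma(\psi)-\tau(\psi)|\le Q^{-1}$.
\end{lemma}

\begin{proof}
On the support of $\nu$ we have $P(y)/H=F(y/Y)+O(1/Y)$. Split each term of $\sigma(\psi)$ into residue classes and compare with an integral. This gives
\[\sigma(\psi)=\Big(\int\rho\chi\Big)\sum_{q'\le Q}\E_y\,\omega_0(y)u_{q'}(y)1_{P(y)\equiv a\ (q)}+O(Q^{O(1)}/Y).\]
Since $\E\,u_p=0$, only divisors $q'$ of $q$ contribute. All of these occur in the sum, and
\[\sum_{q'\mid q}u_{q'}=\prod_{p\mid q,\ p>p_0}w_p.\]
By \eqref{eq:large}, \eqref{eq:small} and the Chinese remainder theorem, the main term is
\[\Big(\int\rho\chi\Big)\E_{h\equiv h_0\ (W)}1_{h\equiv a\ (q)}.\]
This differs from $\tau(\psi)$ by $O(Q^{O(1)}/H)$.
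\end{proof}

\subsection{Discarding large moduli}
For $0\le z\le Q$ write $u_{>z}=\sum_{z<q\le Q}u_q$. Put $T=\lfloor Y^{1/3}\rfloor$, and for $y,v\in\Z^m$ define
\[a_{y,v}(t)=u_{>z}(y+tv)1_{[T]}(t).\]

\begin{lemma}\label{lem:moments}
Fix $s\ge1$ and assume \eqref{eq:range}. Let $\mathcal B\subseteq\Z^m$ be a cube of side $\asymp Y$. Then
\begin{equation}\label{eq:moment}
\E_{y\in\mathcal B}|u_{>z}(y)|^{2^s}\ll(\log Q)^{O(1)}.
\end{equation}
If $z\ge1$, then also
\begin{equation}\label{eq:gowers}
\E_{y\in\mathcal B}\,\E_{v\in W_1[T]^m}\|a_{y,v}\|_{U^s[T]}^{2^s}\ll z^{-1/3}.
\end{equation}
\end{lemma}

\begin{proof}
Expand each expression as a sum over tuples $(q_\epsilon)_{\epsilon\in\{0,1\}^s}$ with $z<q_\epsilon\le Q$. There are at most $Q^{2^s}$ tuples. For each tuple, the summand is $1$-bounded and has period $R=\operatorname{lcm}(q_\epsilon)\le Q^{2^s}$, and we may assume that $R$ is coprime to $W_1$.

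We may replace every average by a complete average modulo $R$, at a total cost $O(Q^{O(1)}/T)=O(1/Q)$. In \eqref{eq:gowers} the cube parameters range over a convex body of volume $\asymp T^{s+1}$, which contributes only a constant factor. The complete averages factor over the primes $p\mid R$. Put $J_p=\{\epsilon:p\mid q_\epsilon\}$.

In \eqref{eq:moment} the factor at $p$ is $\E\,u_p^{|J_p|}$. By \eqref{eq:up} it vanishes if $|J_p|=1$, and is $O(1/p)$ otherwise. The sum over all tuples is therefore at most $\prod_{p\le Q}(1+O(1/p))\ll(\log Q)^{O(1)}$.

In \eqref{eq:gowers} the factor at $p$ is
\[\E\prod_{\epsilon\in J_p}u_p(y+t_\epsilon v),\]
where $y,v\in\F_p^m$ are uniform and $(t_\epsilon)$ is a uniformly random cube in $\F_p$. For $\epsilon\ne\epsilon'$ we have $t_\epsilon=t_{\epsilon'}$ with probability $1/p$. Outside this event, $y+t_\epsilon v$ and $y+t_{\epsilon'}v$ are independent and uniform. We distinguish three cases.
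\begin{itemize}
\item If $|J_p|=1$, the factor vanishes.
\item If $|J_p|=2$, it equals $p^{-1}\E\,u_p^2\ll p^{-2}$.
\item If $|J_p|\ge3$, keep three terms of the product and apply \eqref{eq:up}. A given point lies in $E_p$ with probability $O(p^{-1})$, and two given points do so with probability $O(p^{-2})$. The factor is thus $O(p^{-3/2}+p^{-1}\cdot p^{-1}+p^{-2})=O(p^{-3/2})$.
\end{itemize}
Every tuple has $R>z$. The sum is therefore at most
\[\sum_{\substack{R>z\\ R\text{ squarefree}}}\ \prod_{p\mid R}O(p^{-3/2})\ll z^{-1/3}.\qedhere\]
\end{proof}

Taking $z=0$ in \eqref{eq:moment} shows that
\begin{equation}\label{eq:mass}
\frac1{Y^m}\sum_y\nu(y)^2\le e^{O(D)},\qquad |\sigma(\psi)|+|\tau(\psi)|\le e^{O(D)}\|\psi\|_\infty.
\end{equation}

Since $u_{>z}$ is not bounded by a constant, we need a converse to the inverse theorem which is linear in the function. We prove it in Appendix~\ref{app:deferred}.

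\begin{lemma}\label{lem:converse}
Let $\psi$ be a nilsequence on $\Z$ of degree $s\ge0$ and size $D\ge2$. For every $a\colon[T]\to\C$,
\[|\E_{t\in[T]}a(t)\psi(t)|\le e^{-D}\|a\|_{2^s}+\exp(D^{O(1)})\|a\|_{U^{s+1}[T]}.\]
\end{lemma}

\begin{lemma}\label{lem:tail}
Fix $s\ge1$ and assume \eqref{eq:range}. There is $z=\exp(D^{O(1)})\le Q$, with exponent independent of $C$, such that
\[\bigg|\frac1{Y^m}\sum_y\omega(y/Y)\omega_0(y)u_{>z}(y)\Psi(y)\bigg|\le e^{-2D}\]
for every nilsequence $\Psi$ on $\Z^m$ of degree $s$ and size $D$.
\end{lemma}

\begin{proof}
Replace $y$ by $y+tv$, and average over $t\in[T]$ and $v\in W_1[T]^m$. The factor $\omega_0$ is unchanged, and $\omega(y/Y)$ changes by $O(Y^{-1/3})$. For a suitable cube $\mathcal B$ of side $\asymp Y$, the left side is therefore
\[\ll\E_{y\in\mathcal B}\E_v\big|\E_{t\in[T]}a_{y,v}(t)\Psi(y+tv)\big|+Qe^DY^{-1/3}.\]
Apply Lemma~\ref{lem:converse} with $D^2$ in place of $D$, followed by H\"older's inequality and Lemma~\ref{lem:moments}. The first term is
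\[\ll e^{-D^2}(\log Q)^{O(1)}+\exp(D^{O(1)})z^{-1/(3\cdot2^{s+1})}.\]
Since $\log Q\le e^D$, a sufficiently large $z=\exp(D^{O(1)})$ gives the result.
\end{proof}

\subsection{Lowering the step}
\begin{definition}
A real polynomial $\phi(h)=\sum_\alpha\phi_\alpha h^\alpha$ is \emph{$(B,X)$-major} if there is a positive integer $b\le B$ such that $\|b\phi_\alpha\|_{\R/\Z}\le BX^{-|\alpha|}$ for all $\alpha\ne0$. Here $|\alpha|$ denotes total degree.
\end{definition}

The next lemma, also proved in Appendix~\ref{app:deferred}, converts information about the variable $y$ into information about the variable $h$.

\begin{lemma}\label{lem:pullback}
Let $B\ge2$, and let $\phi$ be a real polynomial of bounded degree in boundedly many variables.
\begin{enumerate}
\item Let $q\in[B]$, and let $a$ be an integer vector with $|a|\le BX$. If $\phi(a+q\,\cdot)$ is $(B,X/B)$-major, then $\phi$ is $(B^{O(1)},X)$-major.
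\item If $\phi\circ P$ is $(B,Y)$-major, then $\phi$ is $(B^{O(1)},Y^d)$-major.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:nil}]
Write $\psi(h)=\Phi(g(h)\Gamma)$, where the underlying group $G$ has step at most $j$ and $1\le j\le s$. We induct on $j$. Suppose that $|\sigma(\psi)-\tau(\psi)|>e^{-D}$.

\medskip\noindent\textbf{Step 1: Fixing a frequency.}
Let $G_{(j)}$ be the $j$th term of the lower central series. Decompose $\Phi$ into frequencies on $G_{(j)}$ by Lemma~\ref{lem:standard}(2), and bound the error by \eqref{eq:mass}. After pigeonholing and replacing $D$ by $D^{O(1)}$, we may assume that $\Phi$ has a frequency $\xi$ on $G_{(j)}$ of height at most $e^D$. At least one of $|\sigma(\psi)|$ and $|\tau(\psi)|$ exceeds $e^{-D}/2$.

\medskip\noindent\textbf{Step 2: Finding horizontal characters.}
We claim that there are at most $D$ horizontal characters $\eta_i$ of $G$, of height $\exp(D^{O(1)})$, such that
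\begin{itemize}
\item each $\eta_i\circ g$ is $(\exp(D^{O(1)}),H)$-major, and
\item $\xi$ vanishes on $G'_{(j)}$, where $G'=\bigcap_i\ker\eta_i$.
\end{itemize}

Suppose first that $|\sigma(\psi)|>e^{-D}/2$. By Lemma~\ref{lem:standard}(1), $\psi\circ P$ is a nilsequence of degree $sd$ on the same nilmanifold. Lemma~\ref{lem:tail} and the pigeonhole principle give $q\le\exp(D^{O(1)})$ with
\[\bigg|\frac1{Y^m}\sum_y\omega(y/Y)\omega_0(y)u_q(y)\psi(P(y))\bigg|\ge\exp(-D^{O(1)}).\]
Partition $\Z^m$ into sets $a+qW_1[Y']^m$. We choose $Y'\ge Y\exp(-D^{O(1)})$ small enough that the variation of $\omega(y/Y)$ on these sets contributes at most half of this lower bound. The function $\omega_0u_q$ is constant on each set. Hence there is $a$ with $|a|\ll Y$ such that
\[\big|\E_{y\in[Y']^m}\psi(P(a+qW_1y))\big|\ge\exp(-D^{O(1)}).\]
Theorem~\ref{thm:leng} now gives characters $\eta_i$ which satisfy the second condition, and for which each polynomial $\eta_i(g(P(a+qW_1\,\cdot)))$ is $(\exp(D^{O(1)}),Y')$-major. The two parts of Lemma~\ref{lem:pullback} give the first condition.

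Suppose instead that $|\tau(\psi)|>e^{-D}/2$. Partitioning in the same way gives
\[\big|\E_{h\in[H']^r}\psi(a+Wh)\big|\ge\exp(-D^{O(1)})\]
for some $|a|\ll H$ and $H'\ge H\exp(-D^{O(1)})$. The claim follows from Theorem~\ref{thm:leng} and Lemma~\ref{lem:pullback}(1).

\medskip\noindent\textbf{Step 3: Passing to a smaller step.}
By Lemma~\ref{lem:factor} we may write $g=\varepsilon g'\gamma$. Here $g'$ takes values in $G'$, the sequence $\varepsilon$ varies slowly, and $\gamma(h)\Gamma$ has a period $q'\le\exp(D^{O(1)})$.

Take a partition of unity on the region $|h|\ll H$ by functions $\chi(h/H)$, each supported in a cube of side $H\exp(-D^{O(1)})$. We may arrange that the number of these functions, and their Lipschitz norms, are at most $\exp(D^{O(1)})$. If the cubes are small enough, then on the intersection of a cube with a class $a\bmod q'$ we have
\[\psi(h)=\Phi\big(\varepsilon_0\gamma_0\cdot\gamma_0^{-1}g'(h)\gamma_0\,\Gamma\big)+O(e^{-D^2}).\]
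Here $\varepsilon_0$ is a value of $\varepsilon$ on the cube, and $\gamma_0$ is a rational representative of $\gamma(a)\Gamma$ of height $\exp(D^{O(1)})$.

The subgroup $G'$ is normal, so $\gamma_0^{-1}g'\gamma_0$ takes values in $G'$. The function $x\mapsto\Phi(\varepsilon_0\gamma_0x\Gamma)$ is invariant under $G'_{(j)}$, because this group is central and $\xi$ vanishes on it. By Lemma~\ref{lem:standard}(4), the main term is a nilsequence $\psi'$ of size $D^{O(1)}$ with underlying group $G'/G'_{(j)}$. This group has step at most $j-1$.

By \eqref{eq:mass} and the pigeonhole principle, one of the functions
\[\psi''(h)=\chi(h/H)1_{h\equiv a\ (q')}\psi'(h)\]
satisfies $|\sigma(\psi'')-\tau(\psi'')|\ge\exp(-D^{O(1)})$.

If $j=1$, then $\psi'$ is constant, and this contradicts Lemma~\ref{lem:base}. If $j\ge2$, then the first two factors of $\psi''$ agree on $|h|\ll H$ with a nilsequence of degree $1$ and size $D^{O(1)}$ on a torus. Hence $\psi''$ agrees there with a nilsequence of degree $s$, size $D^{O(1)}$, and step at most $j-1$. This contradicts the inductive hypothesis.
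\end{proof}

\section{Proof of Proposition~\ref{prop:transfer} given Proposition~\ref{prop:nil}}\label{sec:transfer}

We first show that both counts are controlled by a Gowers norm. The bound must depend on $\nu$ only through its $L^2$ norm, since $Q$ is chosen afterwards.

\begin{lemma}\label{lem:control}
There is $s=O(1)$ such that the following holds. Assume \eqref{eq:range}, let $N\asymp H$, and let the $f_n$ be $1$-bounded and supported on $[N]$. If $|\sigma(\Lambda_f)|+|\tau(\Lambda_f)|\ge e^{-D}$, then $\|f_n\|_{U^{s+1}[N]}\ge e^{-O(D)}$ for every $n\in\mathcal K$.
\end{lemma}

\begin{proof}
Suppose that $|\sigma(\Lambda_f)|\ge e^{-D}/2$. By \eqref{eq:mass} and the Cauchy--Schwarz inequality,
\[\frac1{Y^m}\sum_{|y|\ll Y}|\Lambda_f(P(y))|^2\ge e^{-O(D)}.\]
Since the $F_i$ are linearly independent, we may fix $v\in\Z^m$ for which the integers $n\cdot F(v)$, $n\in\mathcal K$, are distinct. Averaging over lines in direction $v$ gives a point $y$ with $|y|\ll Y$ and
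\[\E_{t\in[Y]}|\Lambda_f(P(y+tv))|^2\ge e^{-O(D)}.\]

Write $\Delta_uf=(\Delta_uf_n)_{n\in\mathcal K}$. Then
\[|\Lambda_f(h)|^2=\frac1N\sum_{|u|<N}\Lambda_{\Delta_uf}(h).\]
Hence at least $e^{-O(D)}N$ integers $u$ satisfy $|\E_{t\in[Y]}\Lambda_{\Delta_uf}(P(y+tv))|\ge e^{-O(D)}$.

The coefficient of $t^i$ in $n\cdot P(y+tv)$ is $O(Y^{d-i})$, and the coefficient of $t^d$ is $n\cdot F(v)$. Theorem~\ref{thm:KKL} therefore gives $\|\Delta_uf_n\|_{U^s[N]}\ge e^{-O(D)}$ for each of these $u$. Summing the $2^s$th powers over $u$ proves the claim.

If $|\tau(\Lambda_f)|\ge e^{-D}/2$, we argue in the same way with the lines $h+t(1,k,\ldots,k^{r-1})$, $t\in[H]$, and the linear case of Theorem~\ref{thm:KKL}. We take $s$ large enough for both cases.
\end{proof}

We now replace the functions one at a time by their dual functions. This device is due to Peluse and Prendiville \cite{PP}, and is used for transference in \cite{PSS,AS}.

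\begin{proof}[Proof of Proposition~\ref{prop:transfer}]
Let $Q=\exp(D^{C_1})$, where $C_1$ is a large constant. If the constant in the proposition is large in terms of $C_1$, then $|\nu|\le Y^{1/2}$, and \eqref{eq:range} holds with $C_1$ in place of $C$. Put $\mathcal D(f)=(\sigma-\tau)(\Lambda_f)$, and suppose that $|\mathcal D(f)|>e^{-D}$.

Fix $n\in\mathcal K$. We have $\mathcal D(f)=\E_{x\in[N]}f_n(x)\mathcal G(x)$, where
\[\mathcal G(x)=1_{[N]}(x)\cdot(\sigma-\tau)\Big(h\mapsto\prod_{n'\ne n}f_{n'}(x+(n'-n)\cdot h)\Big).\]
By \eqref{eq:mass} there is $B=e^{O(D)}$ with $|\mathcal G|\le B$. If $f_n$ is replaced by $\overline{\mathcal G}/B$, then $\mathcal D$ takes the value
\[B^{-1}\E_{x\in[N]}|\mathcal G(x)|^2\ge e^{-O(D)}.\]
By Lemma~\ref{lem:control} and Theorem~\ref{thm:inverse}, there is a $1$-bounded nilsequence $\psi_n$ of degree $s$ and size $D^{O(1)}$ such that
\[|\E_{x\in[N]}\psi_n(x)\mathcal G(x)|\ge\exp(-D^{O(1)}).\]

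Since $|\mathcal G|\le B$, a bound of this form still holds after inserting a factor $\theta_n(x/N)$. Here $\theta_n\colon\R\to[0,1]$ is a suitable cutoff, supported in $(0,1)$, with Lipschitz norm $\exp(D^{O(1)})$. Thus we may replace $f_n$ by $\theta_n(\cdot/N)\psi_n$ and retain $|\mathcal D(f)|\ge\exp(-D^{O(1)})$.

Do this for each $n\in\mathcal K$ in turn, and then pigeonhole the variable $x\in[N]$ in the definition of $\Lambda_f$. We obtain a function
\[\psi(h)=\prod_{n\in\mathcal K}\theta_n\Big(\frac{x+n\cdot h}N\Big)\psi_n(x+n\cdot h)\]
with $|\sigma(\psi)-\tau(\psi)|\ge\exp(-D^{O(1)})$. On $|h|\ll H$ it agrees with a nilsequence of degree $s$ and size $D^{O(1)}$. None of these exponents depends on $C_1$. For large $C_1$ this contradicts Proposition~\ref{prop:nil}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:form} and~\ref{thm:main} given Proposition~\ref{prop:transfer}}\label{sec:main}

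We need a counting form of Theorem~\ref{thm:linear}, which follows by the averaging argument of Varnavides \cite{Var}. For $\alpha\in(0,1]$ put $L=2+\log(1/\alpha)$.

\begin{lemma}\label{lem:count}
Fix $\kappa\in(0,1]$ and a positive integer $W$. If $A\subseteq[N]$ and $|A|\ge\alpha N$, then
\[\sum_{h\in W\Z^r,\ |h|\le\kappa N}\Lambda_A(h)\ge\exp(-L^{O(1)})N^r.\]
\end{lemma}

\begin{proof}
Suppose that $r=1$. By Theorem~\ref{thm:linear} there is $M\le\exp(L^{O(1)})$ with $r_k(M)<\alpha M/6$. Put $U=\lfloor\kappa N/(WM)\rfloor$. If $U=0$, the term $h=0$ suffices.

Otherwise, fix $u\in[U]$. As $x$ ranges over the integers in $[-N,N]$, the set $\{j\in[M]:x+jWu\in A\}$ has average size at least $\alpha M/3$. It therefore contains a $k$-term progression for at least $\alpha N/3$ values of $x$. A given progression in $A$ arises from at most $M$ values of $x$, so
\[\sum_{i\in[M]}\Lambda_A(iWu)\ge\frac{\alpha}{3M}.\]
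Now sum over $u$. Each $h$ occurs at most $M$ times, so the sum in the lemma is at least $\alpha U/(3M^2)$, as required.

For general $r$, the case $r=1$ gives $\exp(-L^{O(1)})N$ admissible values of $h_1$ for which the set $\bigcap_{0\le i<k}(A-ih_1)$ has density at least $\exp(-L^{O(1)})$. Apply the case $r-1$ to each of these sets.
\end{proof}

\begin{lemma}\label{lem:find}
In the setting of Proposition~\ref{prop:transfer}, suppose that $A\subseteq[N]$ and $\tau(\Lambda_A)\ge2e^{-D}$. Then $A$ contains a pattern \eqref{eq:pattern} with distinct terms.
\end{lemma}

\begin{proof}
Proposition~\ref{prop:transfer} gives $\sigma(\Lambda_A)\ge e^{-D}$. If two terms of \eqref{eq:pattern} coincide, then $y$ is a zero of one of the nonzero polynomials $(n-n')\cdot P$. The support of $\nu$ contains $O(Y^{m-1})$ such points, and they contribute $O(Y^{-1/2})<e^{-D}$. Hence $\Lambda_A(P(y))\ne0$ for some other $y$.
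\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $y_\infty$ and $y_p$ be the given nonsingular zeros. Then $h_0\equiv0\pmod W$, and $\rho\gg1$ near the origin. Let $|A|=\alpha N$ and $Y=\lfloor N^{1/d}\rfloor$. By Lemma~\ref{lem:count}, $\tau(\Lambda_A)\ge2e^{-D}$ for some $D=L^{O(1)}$ with $D\ge C$.

Since $A$ contains no pattern with distinct terms, Lemma~\ref{lem:find} forces $Y<\exp(D^C)$. Thus $\log N\le L^{O(1)}$, which is the stated bound.
\end{proof}

The proof of Theorem~\ref{thm:form} uses the fact that every positive integer has a bounded multiple which meets the conditions at the small primes. Such multiplicative syndeticity is a familiar tool in Ramsey theory; see for instance \cite{CP}.

\begin{proof}[Proof of Theorem~\ref{thm:form}]
\textbf{Step 1: Choosing the local points.}
Take $r=1$ and $P=F$. Each polynomial $F-b$ is irreducible over $\C$, because its leading form is. Hence $F$ has irreducible fibres.

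Reversing progressions lets us replace $F$ by $-F$, so we may choose $y_\infty$ with $F(y_\infty)>0$. For each $p$ choose $y_p\in p\Z_p^m$ with $F(y_p)\ne0$. These points are nonsingular by Euler's identity. Let $W,h_0,\rho$ be given by Proposition~\ref{prop:transfer}.

Since $p^d\mid F(y_p)$, every $d$th-power-free integer $h_1$ satisfies $\gcd(h_1,W)\mid h_0$. So for each such $h_1$ there is $\mu\in[W]$ with
\begin{equation}\label{eq:multiple}
\mu h_1\equiv h_0\pmod W.
\end{equation}

\medskip\noindent\textbf{Step 2: Intersecting dilates.}
Let $|A|=\alpha N$. Suppose that $\log N\ge L^{C_2}$ for a large constant $C_2$; we must find a progression of the required form.

For each $\mu\in[W]$ choose an integer $c_\mu\in[-N,N]$, independently and uniformly. For $x\in[N/W]$ we have $\mu x+c_\mu\in A$ with probability at least $\alpha/3$. For some choice of the $c_\mu$, the set
\[A^*=\{x\in[N/W]:\mu x+c_\mu\in A\text{ for all }\mu\in[W]\}\]
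therefore has size $\gg\alpha^WN$. Viewing $A^*$ as a subset of $[N]$, we have $\Lambda_A(\mu h)\ge\Lambda_{A^*}(h)$ for every $\mu\in[W]$. By Lemma~\ref{lem:count},
\[\sum_{|h|\le N}\Lambda_{A^*}(h)\ge\delta N\qquad\text{for some }\delta=\exp(-L^{O(1)})\le1/2.\]

\medskip\noindent\textbf{Step 3: Rescaling.}
By symmetry we may restrict to $h\ge0$, losing a factor of $2$. Discard those $h$ below $\delta N/10$. Write each remaining $h$ as $\lambda^dh_1$, with $h_1$ free of $d$th powers. Since $d\ge2$, at most $\delta N/10$ values of $h$ have $\lambda>20/\delta$, and we discard these too.

For every remaining $h$, \eqref{eq:multiple} gives $\mu\in[W]$ such that
\[\mu h=\lambda^dh',\qquad h'\equiv h_0\pmod W,\qquad\delta^{O(1)}N\le h'\le WN.\]
There is a set of $O(\log(1/\delta))$ integers $Y$ such that each possible $h'$ has $\rho(h'/Y^d)\gg1$ for one of them. Pigeonholing $\lambda$, $\mu$ and $Y$, and writing $H=Y^d$, we obtain
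\[\sum_{h'\equiv h_0\ (W)}\rho(h'/H)\Lambda_A(\lambda^dh')\ge\delta^{O(1)}N,\qquad\delta^{O(1)}N\le H\ll N.\]

Let $N'$ be a large constant multiple of $H$. There are $\delta^{-O(1)}$ sets of the form $a+\lambda^d[N']$ such that every progression counted above lies in one of them. For one of these sets,
\[A'=\{j\in[N']:a+\lambda^dj\in A\}\]
satisfies $\tau(\Lambda_{A'})\ge\delta^{O(1)}$, where $\Lambda_{A'}$ is normalized by $N'$.

If $C_2$ is large, Lemma~\ref{lem:find} applies with $D=L^{O(1)}$. It gives a $k$-term progression in $A'$ with difference $F(y)\ne0$. The corresponding progression in $A$ has difference $\lambda^dF(y)=F(\lambda y)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AS} D. Altman and M. Sawhney, \emph{On polynomial progressions via transference}, arXiv:2506.13010.
\bibitem{Beh} F. A. Behrend, \emph{On sets of integers which contain no three terms in arithmetical progression}, Proc. Nat. Acad. Sci. U.S.A. 32 (1946).
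\bibitem{BL} V. Bergelson and A. Leibman, \emph{Polynomial extensions of van der Waerden's and Szemer\'edi's theorems}, J. Amer. Math. Soc. 9 (1996).
\bibitem{BGS} B. Bychawski, B. G{\l}owacki, and I. Spyrydonov, \emph{Further bounds in the polynomial Szemer\'edi theorem}, arXiv:2610.12032.
\bibitem{CP} J. Chapman and S. Prendiville, \emph{On the Ramsey number of the Brauer configuration}, Bull. Lond. Math. Soc. 52 (2020).
\bibitem{Fra} N. Frantzikinakis, \emph{Multiple ergodic averages for three polynomials and applications}, Trans. Amer. Math. Soc. 360 (2008).
\bibitem{Gow} W. T. Gowers, \emph{A new proof of Szemer\'edi's theorem}, Geom. Funct. Anal. 11 (2001).
\bibitem{GT12} B. Green and T. Tao, \emph{The quantitative behaviour of polynomial orbits on nilmanifolds}, Ann. of Math. 175 (2012).
\bibitem{GT17} B. Green and T. Tao, \emph{New bounds for Szemer\'edi's theorem, III: a polylogarithmic bound for $r_4(N)$}, Mathematika 63 (2017).
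\bibitem{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES 28 (1966).
\bibitem{KM} Z. Kelley and R. Meka, \emph{Strong bounds for $3$-progressions}, FOCS 2023.
\bibitem{KMTT} B. Krause, H. Mousavi, T. Tao, and J. Ter\"av\"ainen, \emph{Quantitative bounds for sets lacking polynomial progressions with shifted prime difference}, arXiv:2608.19525.
\bibitem{KKL} N. Kravitz, B. Kuca, and J. Leng, \emph{Quantitative concatenation for polynomial box norms}, arXiv:2407.08636.
\bibitem{LW} S. Lang and A. Weil, \emph{Number of points of varieties in finite fields}, Amer. J. Math. 76 (1954).
\bibitem{Len} J. Leng, \emph{Efficient equidistribution of nilsequences}, arXiv:2312.10772.
\bibitem{LSS5} J. Leng, A. Sah, and M. Sawhney, \emph{Improved bounds for five-term arithmetic progressions}, Math. Proc. Cambridge Philos. Soc. 177 (2024).
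\bibitem{LSSinv} J. Leng, A. Sah, and M. Sawhney, \emph{Quasipolynomial bounds on the inverse theorem for the Gowers $U^{s+1}[N]$-norm}, arXiv:2402.17994.
\bibitem{LSSk} J. Leng, A. Sah, and M. Sawhney, \emph{Improved bounds for Szemer\'edi's theorem}, arXiv:2402.17995.
\bibitem{OAI} OpenAI, \emph{Quasipolynomial bounds for arithmetic progressions}, preprint, September 2026, github.com/openai/math.
\bibitem{Pel} S. Peluse, \emph{Bounds for sets with no polynomial progressions}, Forum Math. Pi 8 (2020).
\bibitem{PP} S. Peluse and S. Prendiville, \emph{Quantitative bounds in the nonlinear Roth theorem}, Invent. Math. 238 (2024).
\bibitem{PSS} S. Peluse, A. Sah, and M. Sawhney, \emph{Effective bounds for Roth's theorem with shifted square common difference}, arXiv:2309.08359.
\bibitem{Pre} S. Prendiville, \emph{Quantitative bounds in the polynomial Szemer\'edi theorem: the homogeneous case}, Discrete Anal. (2017).
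\bibitem{SW} X. Shao and M. Wang, \emph{Quantitative bounds in a popular polynomial Szemer\'edi theorem}, 2025.
\bibitem{Sze} E. Szemer\'edi, \emph{On sets of integers containing no $k$ elements in arithmetic progression}, Acta Arith. 27 (1975).
\bibitem{Var} P. Varnavides, \emph{On certain sets of positive density}, J. London Math. Soc. 34 (1959).
\end{thebibliography}

\appendix

\section{Conventions and quoted results}\label{app:quoted}

Filtered nilmanifolds, their complexity and metrics, and polynomial sequences are defined as in \cite{GT12,LSSinv}. A \emph{nilsequence} on $\Z^\ell$ is a function $\Phi(g(\cdot)\Gamma)$, where $g\colon\Z^\ell\to G$ is a polynomial sequence and $\Phi\colon G/\Gamma\to\C$ is Lipschitz. Lipschitz norms include the supremum norm. The \emph{degree} is that of the filtration $(G_i)$, and the \emph{step} is the nilpotency class of $G$. The lower central series is $G_{(1)}=G$, $G_{(i+1)}=[G,G_{(i)}]$.

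A \emph{horizontal character} is a continuous homomorphism $\eta\colon G\to\R$ with $\eta(\Gamma)\subseteq\Z$. Let $Z$ be a connected rational central subgroup. We say that $\Phi$ has \emph{frequency} $\xi$ on $Z$ if $\Phi(zx)=e^{2\pi i\xi(z)}\Phi(x)$ for all $z\in Z$, where $\xi\colon Z\to\R$ is a continuous homomorphism with $\xi(Z\cap\Gamma)\subseteq\Z$. Heights are measured in Mal'cev coordinates.

Below, $\ell$ and the degree are bounded and $D\ge2$. The first lemma collects standard facts from \cite{GT12}. Their dependence on the dimension is worked out in \cite{Len,LSSinv}.

\begin{lemma}\label{lem:standard}
Let $\psi=\Phi(g(\cdot)\Gamma)$ have degree $s$ and size $D$.
\begin{enumerate}
\item A product of boundedly many such nilsequences has size $D^{O(1)}$, and its step is at most the largest step of a factor. Composing $\psi$ with an integer polynomial map of degree $d$ gives a nilsequence on the same nilmanifold, with respect to the filtration $(G_{\lceil i/d\rceil})_i$.
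\item Let $Z=G_s$, or let $Z=G_{(j)}$ where $G$ has step at most $j$. Up to a uniform error $e^{-D}$, the function $\Phi$ is a sum of $\exp(D^{O(1)})$ functions, each having a frequency on $Z$. Their Lipschitz norms and the heights of their frequencies are at most $\exp(D^{O(1)})$.
\item If $\Phi$ has a frequency on $G_s$, then $\Delta_h\psi$ is a nilsequence of degree $s-1$ and size $D^{O(1)}$, uniformly in $h$.
\item Each of the following operations leaves the size at most $D^{O(1)}$: translating $\Phi$ by an element within $e^D$ of the identity; restricting to an $e^D$-rational connected subgroup which contains the values of $g$; and taking the quotient by an $e^D$-rational connected normal subgroup under which $\Phi$ is invariant.
\end{enumerate}
\end{lemma}

\begin{theorem}[Leng--Sah--Sawhney {\cite[Theorem~1.2]{LSSinv}}]\label{thm:inverse}
If $f\colon[N]\to\C$ is $1$-bounded and $\|f\|_{U^{s+1}[N]}\ge e^{-D}$, then there is a $1$-bounded nilsequence $\psi$ of degree $s$ and size $D^{O(1)}$ with $|\E_{x\in[N]}f(x)\psi(x)|\ge\exp(-D^{O(1)})$.
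\end{theorem}

The next two results are the multiparameter equidistribution theorem and the factorization lemma of Leng \cite{Len}; see also \cite[Section~5]{LSSinv}. For $j=1$ the first is Weyl's inequality.

\begin{theorem}\label{thm:leng}
Let $\psi=\Phi(g(\cdot)\Gamma)$ be a nilsequence on $\Z^\ell$ of size $D$ and step at most $j$. Suppose that $\Phi$ has a frequency $\xi$ on $G_{(j)}$ of height at most $e^D$. Suppose also that $X\ge\exp(D^C)$ and $|\E_{y\in[X]^\ell}\psi(y)|\ge e^{-D}$.

Then there are at most $\dim G$ horizontal characters $\eta_i$, of height $\exp(D^{O(1)})$, such that each $\eta_i\circ g$ is $(\exp(D^{O(1)}),X)$-major and $\xi$ vanishes on $(\bigcap_i\ker\eta_i)_{(j)}$.
\end{theorem}

\begin{lemma}\label{lem:factor}
Let $G/\Gamma$ have dimension at most $D$ and complexity at most $e^D$, and let $g\colon\Z^\ell\to G$ be a polynomial sequence. Let $\eta_i$ be at most $D$ horizontal characters of height at most $e^D$, and suppose that each $\eta_i\circ g$ is $(e^D,X)$-major. Then $g=\varepsilon g'\gamma$ for polynomial sequences $\varepsilon,g',\gamma$ such that, for some $B=\exp(D^{O(1)})$:
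\begin{itemize}
\item $g'$ takes values in $\bigcap_i\ker\eta_i$;
\item $\gamma$ takes $B$-rational values, and $\gamma(\cdot)\Gamma$ has a period at most $B$;
\item $d_G(\varepsilon(h),\mathrm{id})\le B$ and $d_G(\varepsilon(h),\varepsilon(h'))\le B|h-h'|/X$ whenever $|h|,|h'|\ll X$.
\end{itemize}
\end{lemma}

Finally, we use the following case of the box-norm estimate of Kravitz, Kuca, and Leng \cite{KKL}. In this case the boxes are progressions of bounded step and length comparable to $N$, so their conclusion gives a lower bound for a Gowers norm.

\begin{theorem}\label{thm:KKL}
Fix $d\ge1$ and $\ell\ge2$. There is $s=s(d,\ell)$ such that the following holds. Let $N\asymp T^d$ and $\delta\in(0,1/2)$. Let $R_1,\ldots,R_\ell\in\Z[t]$ have degree at most $d$ and distinct coefficients of $t^d$, and suppose that their coefficients of $t^i$ are $O(T^{d-i})$ for $0\le i\le d$. If $f_1,\ldots,f_\ell$ are $1$-bounded, are supported on $[N]$, and satisfy
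\[\bigg|\frac1N\sum_x\E_{t\in[T]}\prod_{i=1}^\ell f_i(x+R_i(t))\bigg|\ge\delta,\]
then either $N\le\delta^{-O(1)}$, or $\|f_i\|_{U^s[N]}\ge\delta^{O(1)}$ for every $i$.
\end{theorem}

\section{Deferred lemmas}\label{app:deferred}

\begin{proof}[Proof of Lemma~\ref{lem:LW}]
Consider the points of $\mathbb A^r_\Z$ over which the fibre of $P$ is geometrically irreducible and contains a nonsingular point. They form a constructible set, by \cite[Theorem~9.7.7]{EGA} and Chevalley's theorem. By hypothesis this set contains $\mathbb A^r_{\mathbb Q}$. Its complement therefore lies over finitely many primes.

For any other prime $p$, each fibre over $\F_p^r$ is geometrically irreducible, of dimension $m-r$ and bounded degree. By \cite{LW} it has $(1+O(p^{-1/2}))p^{m-r}$ rational points. The points of the fibre at which the Jacobian has rank less than $r$ form a proper closed subset, defined by equations of bounded degree. This subset has $O(p^{m-r-1})$ rational points. The estimate for $n_p$ follows, and summing over the fibres bounds $|E_p|$.
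\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:converse}]
We induct on $s$. For $s=0$ the nilsequence is constant and $\|a\|_{U^1[T]}=|\E\,a|$, so the claim holds.

For $s\ge1$, use Lemma~\ref{lem:standard}(2) to approximate $\psi$, to within $e^{-D}/2$, by a sum of $J\le\exp(D^{O(1)})$ nilsequences $\psi'$ with frequencies on $G_s$. By Lemma~\ref{lem:standard}(3), each $\Delta_h\psi'$ has degree $s-1$ and size $D'$, for any sufficiently large $D'=D^{O(1)}$. The inductive hypothesis and H\"older's inequality give
\begin{align*}
|\E_{t\in[T]}a(t)\psi'(t)|^2
&=\frac1T\sum_{|h|<T}\E_{t\in[T]}\Delta_ha(t)\Delta_h\psi'(t)\\
&\le\frac1T\sum_{|h|<T}\Big(e^{-D'}\|\Delta_ha\|_{2^{s-1}}+\exp(D'^{O(1)})\|\Delta_ha\|_{U^s[T]}\Big)\\
&\le2e^{-D'}\|a\|_{2^s}^2+2\exp(D'^{O(1)})\|a\|_{U^{s+1}[T]}^2.
\end{align*}
Choose $D'$ so that $J(2e^{-D'})^{1/2}\le e^{-D}/2$. Taking square roots and summing over $\psi'$ completes the induction.
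\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pullback}]
(1) For some $b\le B$, the polynomial $b\phi(a+qy)$ is the sum of a constant, an integer polynomial, and a polynomial whose coefficient of $y^\alpha$ has size at most $B^{O(1)}X^{-|\alpha|}$. Substitute $y=(h-a)/q$ and multiply by $q^{\deg\phi}$. Since $|a|\le BX$, this gives a decomposition of $bq^{\deg\phi}\phi(h)$ of the same form.

(2) We treat the coefficients in decreasing order of total degree $i\ge1$. Suppose that we have a positive integer $b\le B^{O(1)}$ which witnesses that $\phi\circ P$ is $(B^{O(1)},Y)$-major, and which satisfies
\[\|b\phi_\alpha\|_{\R/\Z}\le B^{O(1)}Y^{-d|\alpha|}\qquad\text{for all }|\alpha|>i.\]

Consider the homogeneous part of $b\phi\circ P$ of degree $di$. Monomials with $|\alpha|<i$ do not contribute to it. Those with $|\alpha|>i$ contribute, up to integers, at most $B^{O(1)}Y^{-d(i+1)}$ to each coefficient. Hence every coefficient of
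\[\sum_{|\alpha|=i}b\phi_\alpha F^\alpha\]
lies within $B^{O(1)}Y^{-di}$ of an integer.

The integer polynomials $F^\alpha$ are linearly independent, because the $F_j$ are algebraically independent. By Cramer's rule there is a positive integer $b'=O(1)$ with $\|b'b\phi_\alpha\|_{\R/\Z}\le B^{O(1)}Y^{-di}$ whenever $|\alpha|=i$. Replace $b$ by $b'b$ and continue.
\end{proof}

\begin{lemma}\label{lem:examples}
The hypotheses of Theorem~\ref{thm:main} hold in each of the following cases.
\begin{enumerate}
\item The degree $d$ is odd, $m\ge r+2$, the origin is a nonsingular zero of $P$, and every nonzero complex zero of $F$ is nonsingular. The last two conditions hold for a Zariski-generic $P$ with $P(0)=0$.
\item We have $r=1$, $d\ge3$, and $P=y_1^d-2y_2^d+y_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Genericity follows from Bertini's theorem. The origin provides the $p$-adic zeros. The odd map $F\colon S^{m-1}\to\R^r$ has a zero by the Borsuk--Ulam theorem, and this zero is nonsingular.

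The variety $X=\{F=0\}\subseteq\mathbb P^{m-1}$ is a smooth complete intersection of positive dimension, so it is irreducible. Let $Z\subseteq\mathbb P^m$ be defined by the homogenizations of the polynomials $P_i-b_i$. Its intersection with the hyperplane at infinity is $X$. Every component of $Z$ has dimension at least $m-r$, so it meets that hyperplane in all of $X$. The Jacobian with respect to $y$ has rank $r$ along $X$, so $Z$ is smooth there. Thus $Z$ has only one component, and this Jacobian has rank $r$ on a dense open subset of it.

(2) The origin is a nonsingular zero of $P$, and $(2^{1/d},1)$ is a nonsingular zero of $F$. A multiple root of $t^d+t-b$ must equal $db/(d-1)$, and it cannot be a triple root. Since $d\ge3$, there is a simple root. Eisenstein's criterion at this root shows that $P-b$ is irreducible over $\C$, and an irreducible polynomial has a nonsingular zero.
\end{proof}

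\end{document}
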